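\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}

\title[Singularities and rigidity for graphs with flat normal bundle]{Singularities and rigidity for mean curvature flow of entire graphs with flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension and codimension at least two, we construct a compactly supported entire graph with flat normal bundle whose mean curvature flow becomes singular in finite time. The singularity survives uniformly small perturbations. It follows that blow-up occurs for a $C^0$-open and dense set of maps between any two Riemannian manifolds of dimension at least two, and that some Lipschitz graphs in $\R^4$ have no smooth flow even for a short time. We also prove that a compactly supported graph keeps a flat normal bundle if and only if it is a hypersurface or is rotationally symmetric.
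\end{abstract}

\maketitle

\section{Introduction}
\subsection{Flat normal bundles and long-time existence}
Ecker and Huisken \cite{EH89,EH91} proved that every locally Lipschitz entire graph of codimension one evolves smoothly by mean curvature for all positive time. The known analogues for maps $\R^n\to\R^k$, and for maps between closed manifolds, restrict the differential of the initial map. It is assumed to be small by M.-T.~Wang \cite{Wang02,Wang04} and by Koch and Lamm \cite{KL12}. It is assumed to be area decreasing by Tsui and Wang \cite{TW04} and by Savas-Halilaj and Smoczyk \cite{SS24}. Chau, Chen and Yuan \cite{CCY13} treat Lagrangian graphs under conditions on the Hessian of the potential.

The usual evidence that some restriction is needed is the minimal cone of Lawson and Osserman \cite{LO77}, a Lipschitz graph of a map $\R^4\to\R^3$. That cone is a stationary solution which is not smooth. By itself it neither produces a singularity from smooth data nor excludes a smooth solution, and it says nothing about surfaces or about codimension two.

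Smoczyk, G.~Wang and Xin \cite{SWX04} proposed a different hypothesis, satisfied by hypersurfaces of any slope: flatness of the normal bundle. Theorem~1 of their preprint states that flatness is preserved. Their Theorem~2 concludes that an entire graph with flat normal bundle, bounded slope and bounded curvature has a smooth flow for all time. As recounted in \cite{Kunikawa26}, the authors later found a gap in the first statement. Baker \cite{BakerThesis} remarked that it fails, and the responsible gradient term appears in the work of Baker and Nguyen \cite{BN17}. Kunikawa \cite{Kunikawa26} recently gave explicit counterexamples.

Kunikawa's entire graph is area decreasing, so it flows smoothly forever. His work therefore leaves open the long-time existence statement, for the sake of which preservation was wanted. We show that this statement is false in all dimensions and codimensions greater than one.

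\begin{theorem}\label{thm:blowup}
Let $n,k\geq2$. There is a smooth compactly supported map $U:\R^n\to\R^k$ whose graph has flat normal bundle and whose mean curvature flow develops a singularity in finite time. Moreover, the graph is covered by open subsets each of which lies in an affine subspace of dimension $n+1$.
\end{theorem}

The last assertion shows that the approach cannot be repaired by a stronger hypothesis of the same kind. Any local geometric condition that holds for all hypersurfaces of $(n+1)$-dimensional affine subspaces holds for our graph.

The proof uses only the position of the initial graph inside a bounded box. Singularities are therefore typical for the uniform topology. In the next two theorems a \emph{smooth flow} is a proper flow of immersions which is smooth for $t>0$ and attains its initial value continuously (Definition~\ref{def:flow}). It need not stay graphical or embedded.

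\begin{theorem}\label{thm:generic}
Let $M$ and $N$ be connected Riemannian manifolds of dimension at least two, and let $T>0$. The maps $f:M\to N$ whose graph has no smooth flow in $M\times N$ on $[0,T]$ contain an open and dense subset of $C^0(M,N)$, with the compact-open topology. They include smooth maps in every homotopy class. For a residual set of $f\in C^0(M,N)$ there is no smooth flow on any time interval.
\end{theorem}

\begin{theorem}\label{thm:short}
Let $n,k\geq2$. Each of the following classes contains a map $\R^n\to\R^k$ whose graph has no smooth flow on any interval $[0,T]$ with $T>0$:
\begin{itemize}
\item[(1)] bounded smooth maps with bounded slope and flat normal bundle;
\item[(2)] compactly supported Lipschitz maps which are smooth, with flat normal bundle, outside one point.
\end{itemize}
\end{theorem}

Thus the smallness assumption in the smoothing theorems of \cite{Wang04,KL12} cannot be dropped, already for surfaces in $\R^4$. To our knowledge, no singularity arising from a smooth two-dimensional entire graph was previously recorded. The closest result we know is due to Neves \cite{Neves13}, who forced singularities of Lagrangian mean curvature flow by modifying a surface within its Hamiltonian isotopy class. Our mechanism is a neck pinch, detected by barriers and a degree argument. The argument does not identify the tangent flow at the first singular time, nor whether the solution is graphical up to that time.

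\subsection{Graphs that keep a flat normal bundle}
The estimates of \cite{SWX04} are valid along flows whose normal bundle does stay flat, so one wants to know which flows these are. Kunikawa's criterion \cite{Kunikawa26} gives a necessary condition, namely the vanishing of a tensor built from $\nabla A$. This tensor vanishes identically on the graph in Theorem~\ref{thm:blowup}, and so does every other local obstruction. For rapidly decaying graphs we obtain a complete answer, in all dimensions and codimensions.

\begin{theorem}\label{thm:rigidity}
Let $n\geq2$, and let $u_0:\R^n\to\R^k$ be a smooth map with bounded derivatives of all orders, such that $|u_0(x)|\leq Ce^{-c|x|^2}$ for some $C,c>0$. Let $[0,T_*)$ be the maximal interval of the graphical flow starting from $u_0$. Exactly one of the following holds.
\begin{itemize}
\item[(1)] The map $u_0$ takes values in a line, or it depends only on the distance from some point. In this case $T_*=\infty$ and the normal bundle is flat for all time.
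\item[(2)] The normal curvature is nonzero on an open dense subset of $\R^n\times(0,T_*)$.
\end{itemize}
\end{theorem}

In this class, then, the theory of \cite{SWX04} applies only to hypersurfaces and to solutions in one space variable. Some decay assumption is needed, since products of graphical curves also keep a flat normal bundle.

Section~\ref{sec:prelim} fixes the notion of solution and proves a barrier lemma. In Section~\ref{sec:pinch} we construct the singular graph and deduce Theorems~\ref{thm:blowup}--\ref{thm:short}. Section~\ref{sec:rigidity}, which is independent of Section~\ref{sec:pinch}, proves Theorem~\ref{thm:rigidity} through the asymptotics of the flow as $t\to\infty$.

\section{Preliminaries and a barrier lemma}\label{sec:prelim}
\subsection{Basic notation}
The graph of $u=(u^1,\dots,u^k):\R^n\to\R^k$ has induced metric $g_{ij}=\delta_{ij}+u_i\cdot u_j$. Graphical mean curvature flow is the system
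\begin{align}\label{eq:mcf}
u_t=g^{ij}u_{ij}.
\end{align}
If $u_0$ and all its derivatives are bounded, \eqref{eq:mcf} has a unique solution with this property on compact subintervals of a maximal interval $[0,T_*)$. The solution can be continued as long as $Du$ and $D^2u$ stay bounded; see \cite[Section~2]{SS24}.

The vectors $(-Du^\alpha,e_\alpha)$ span the normal space, and their shape operators are $g^{-1}D^2u^\alpha$. By the Ricci equation, the normal curvature $R^\perp$ vanishes at a point if and only if
\begin{align}\label{eq:flat}
D^2u^\alpha\,g^{-1}D^2u^\beta=D^2u^\beta\,g^{-1}D^2u^\alpha\qquad\text{for all }\alpha,\beta.
\end{align}

\begin{definition}\label{def:flow}
Let $M^n$ and $N^k$ be Riemannian manifolds without boundary, with $M$ connected, and let $f:M\to N$ be continuous. A \emph{smooth flow} of the graph of $f$ on $[0,T]$ is a continuous proper map $F:M\times[0,T]\to M\times N$ with the following properties. We have $F(p,0)=(p,f(p))$, and for $t>0$ the map $F$ is smooth, $F_t=F(\cdot,t)$ is an immersion, and $(\partial_tF)^\perp=H$. We write $M_t=F_t(M)$.
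\end{definition}

This covers every solution of \eqref{eq:mcf} that is smooth for $t>0$ and continuous up to $t=0$. It also covers every parametric solution with bounded curvature starting from a smooth entire graph.

\subsection{A barrier lemma}
Let $S\subset M\times N$ be compact, let $\phi$ be smooth near $S$, and let $\sigma\in\R$. We call $\phi$ a \emph{$\sigma$-barrier on $S$} if
\begin{align}\label{eq:barrier}
\tr_\Pi\nabla^2\phi<\sigma
\end{align}
for every $n$-plane $\Pi$, at a point of $S$, on which $d\phi$ vanishes. These planes form a compact set that does not depend on the ambient metric. Hence \eqref{eq:barrier} persists under $C^1$-small changes of the metric. The following comparison principle is standard; compare Ambrosio and Soner \cite{AS96}.

\begin{lemma}\label{lem:barrier}
Let $F$ be a smooth flow on $[0,T]$, and let $\phi$ be a $\sigma$-barrier on $S$. Suppose that $\phi>c$ on $M_0\cap S$, and that $\phi+\sigma t>c$ on $M_t\cap\partial S$ for all $t$. Then $\phi+\sigma t>c$ on $M_t\cap S$ for all $t\in[0,T]$.
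\end{lemma}

\begin{proof}
The set $F^{-1}(S)$ is compact. If the claim fails, it does so at a first time $t_0>0$. Let $p$ minimize $\phi\circ F_{t_0}$ on $F_{t_0}^{-1}(S)$. Then $F(p,t_0)$ is interior to $S$, and $d\phi$ vanishes on the tangent plane $\Pi$ there. At $(p,t_0)$ we have
\begin{align*}
\sigma+d\phi(H)=\partial_t(\phi\circ F+\sigma t)\leq0\leq\Delta(\phi\circ F)=\tr_\Pi\nabla^2\phi+d\phi(H),
\end{align*}
which contradicts \eqref{eq:barrier}.
\end{proof}

\section{An entire graph that pinches}\label{sec:pinch}
Throughout this section $n,k\geq2$. Points of $\R^n\times\R^k$ are written $X=(x,y)$.

\subsection{The ansatz for the initial graph}
Set
\begin{align*}
\Lambda=100n,\qquad\delta=\sqrt{34(2n+1)},
\end{align*}
so that $\delta^2\leq\Lambda-2$ and $\delta+7\leq\Lambda/2$. Let $Q_r=[-r,r]^n$. Choose smooth functions $h_1,h_2$ on $\R^n$ such that
\begin{align*}
&0\leq h_1\leq14,&&\operatorname{supp}h_1\subset Q_4,&&h_1(\xi)=10+\xi_1\ \text{ on }Q_3,\\
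&0\leq h_2\leq10,&&\operatorname{supp}h_2\subset\Int Q_3,&&h_2(\xi)=10\ \text{ on }Q_2.
\end{align*}
We define
\begin{align}\label{eq:ansatz}
U(x)=\Lambda\bigl(h_1(\xi),h_2(\xi),0,\dots,0\bigr),\qquad
\xi=\Bigl(x_1,x_2,\frac{x_3}{\Lambda},\dots,\frac{x_n}{\Lambda}\Bigr).
\end{align}
On the open set $\{\xi\in\Int Q_3\}$ the first component is affine. On the open set $\{\xi\notin\operatorname{supp}h_2\}$ the second component is zero. These two sets cover $\R^n$. Hence the graph lies locally in affine subspaces of dimension $n+1$, and \eqref{eq:flat} holds.

For $n=2$ the picture is as follows. The first component raises a tube of width about $1$ and height about $\Lambda$, whose upper end is a long planar facet. The second component raises a thin pancake of diameter about $\Lambda$ on this facet, in a new direction. The tube must pinch in a time of order $1$, while the pancake lives for a time of order $\Lambda$.

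\subsection{Three barriers}
Let $B=\{|X|_\infty\leq20\Lambda\}$ and $B'=\{|X|_\infty\leq30\Lambda\}$, and put
\begin{align*}
Y=(x_1,x_2,y_2,\dots,y_k),\qquad w=(y_1-10\Lambda,\ y_2-5\Lambda,\ x_3,\dots,x_n).
\end{align*}
For $X_0\in B$ we consider the functions
\begin{align*}
\phi_0&=|X-X_0|^2,\\
\phi_1&=\tfrac14(y_1-3\Lambda)^2-|Y|^2,\\
\phi_2&=-\log\cos x_2+\sqrt{1+|w|^2}\qquad(|x_2|<\pi/2),
\end{align*}
and the compact sets
\begin{align*}
S_1=B\cap\{\Lambda\leq y_1\leq5\Lambda\},\qquad S_2=B\cap\{|x_2|<\pi/2,\ \phi_2\leq\Lambda\}.
\end{align*}
The first function is Brakke's sphere barrier \cite{Brakke78}. The second is a version of the hyperboloid barrier for neck pinches in \cite[Chapter~3]{Ecker04}. The level sets of the third are modelled on the grim reaper and on the ancient pancakes of \cite{BLT21}. The function $\phi_2$ does not depend on $x_1,y_3,\dots,y_k$, so it constrains only a projection of the flow. For curves, barriers for projections were used by Sun \cite{Sun24}.

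\begin{lemma}\label{lem:three}
There is $\varepsilon_0=\varepsilon_0(n,k)>0$ such that the following holds for every metric on $B'$ that is $\varepsilon_0$-close to the Euclidean metric in $C^1$. The function $\phi_0$ is a $(2n+1)$-barrier on $B'$ for every $X_0\in B$, the function $\phi_1$ is a $(-1)$-barrier on $S_1$, and $\phi_2$ is a $(2n+1)$-barrier on $S_2$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat the Euclidean metric. Let $e_1,\dots,e_n$ be an orthonormal basis of $\Pi$. Clearly $\tr_\Pi D^2\phi_0=2n$.

Only $n-1$ coordinates do not occur in $Y$. Therefore $\sum_i|Y(e_i)|^2\geq n-(n-1)=1$, and $\tr_\Pi D^2\phi_1\leq\frac12-2$.

Finally, let $e$ be a unit vector with $d\phi_2(e)=0$, and write $\alpha=dx_2(e)$ and $\beta=|dw(e)|$. Then $|\alpha\tan x_2|\leq\beta$, and hence
\begin{align*}
D^2\phi_2(e,e)\leq\alpha^2(1+\tan^2x_2)+\beta^2\leq\alpha^2+2\beta^2\leq2.
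\end{align*}
Thus $\tr_\Pi D^2\phi_2\leq2n$ whenever $d\phi_2|_\Pi=0$.
\end{proof}

\subsection{Formation of a singularity}
We can now prove a local criterion for blow-up.

\begin{theorem}\label{thm:local}
Let $x$ and $y$ be local coordinates on $M^n$ and $N^k$ whose joint range contains $B'$. Assume that the product metric is $\varepsilon_0$-close to the Euclidean metric in $C^1(B')$. Let $f:M\to N$ be continuous, and suppose that in these coordinates
\begin{align*}
|f(x)-U(x)|\leq1\qquad\text{for }|x|_\infty\leq30\Lambda.
\end{align*}
Then the graph of $f$ has no smooth flow on $[0,34]$.
\end{theorem}

\begin{proof}
Suppose that $F$ is such a flow. All distances below are Euclidean.

\smallskip
\emph{Step 1: the flow stays near the graph of $U$.}
Let $X_0\in B$ be at distance greater than $\delta$ from $M_0\cap B'$. Apply Lemma~\ref{lem:barrier} to $\phi_0$ on the closed ball of radius $\delta+1$ about $X_0$, with $c=\delta^2$. Since $(2n+1)t\leq\delta^2$, we get $X_0\notin M_t$. Hence every $X\in M_t\cap B$ is within distance $\delta+1$ of some point $(x^*,U(x^*))$.

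The components of $U$ are bounded by $14\Lambda$, and $U$ vanishes for $|x|_\infty>4\Lambda$. Consequently
\begin{align}\label{eq:boundary}
|y|\leq\delta+1<\Lambda\qquad\text{on }M_t\cap\partial B.
\end{align}
If $X\in M_t\cap S_1$, then $0<h_1(\xi^*)<7$. This forces $\xi^*\in Q_4\setminus Q_3$, where $h_2=0$. When $t=0$ we may take $x^*=x$. Thus
\begin{align}\label{eq:thin}
|Y|\leq\delta+7\ \text{ on }M_t\cap S_1,\qquad |Y|^2\leq33\ \text{ on }M_0\cap S_1.
\end{align}

\smallskip
\emph{Step 2: the neck disappears.}
By \eqref{eq:boundary}, every point of $M_t\cap\partial S_1$ has $y_1\in\{\Lambda,5\Lambda\}$. At such a point \eqref{eq:thin} gives
\begin{align*}
\phi_1-t\geq\Lambda^2-(\delta+7)^2-34>0.
\end{align*}
Also $\phi_1\geq-33$ on $M_0\cap S_1$. Lemma~\ref{lem:barrier}, with $c=-34$, shows that $\phi_1>0$ on $M_{34}\cap S_1$. Therefore
\begin{align}\label{eq:neck}
M_{34}\cap B\cap\{y_1=3\Lambda\}=\emptyset.
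\end{align}

\smallskip
\emph{Step 3: the flow avoids the core of the pancake.}
On $S_2$ we have $|w|<\Lambda$. We claim that $M_0\cap S_2=\emptyset$. At a point of this set we would have $y_2>4\Lambda$, so $h_2(\xi)\neq0$ and $\xi\in Q_3$. Then
\begin{align*}
\Lambda|x_1|\leq|y_1-10\Lambda|+1\leq\Lambda+1.
\end{align*}
Since also $|x_2|<2$ and $|x_i|<\Lambda$ for $i\geq3$, we get $\xi\in Q_2$. Hence $y_2\geq10\Lambda-1$, contradicting $y_2<6\Lambda$.

By \eqref{eq:boundary}, $\phi_2=\Lambda$ on $M_t\cap\partial S_2$. Lemma~\ref{lem:barrier} now gives $\phi_2+(2n+1)t>\Lambda-1$ on $M_t\cap S_2$. Where $x_2=0$ and $w=0$, the left side is at most $1+\delta^2\leq\Lambda-1$. Thus
\begin{align}\label{eq:core}
M_t\cap B\cap\{x_2=0,\ w=0\}=\emptyset\qquad(0\leq t\leq34).
\end{align}

\smallskip
\emph{Step 4: the pancake survives.}
Let
\begin{align*}
\Omega=\Int B\cap\{y_2>5\Lambda\},\qquad\Psi(X)=(y_1-10\Lambda,\ x_2,\dots,x_n)\in\R^n.
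\end{align*}
By \eqref{eq:boundary} and \eqref{eq:core}, $\Psi$ has no zero on $M_t\cap\partial\Omega$. Since $F$ is proper, the zeros of $\Psi\circ F$ form a compact subset of the open set $F^{-1}(\Omega)\subset M\times[0,34]$. By homotopy invariance, the mod $2$ degree at $0$ of $\Psi\circ F_t$ on $F_t^{-1}(\Omega)$ is independent of $t$.

The degree is also unchanged along the graphs of $(1-s)U+sf$, $0\leq s\leq1$, over the cube. Indeed, these graphs satisfy \eqref{eq:boundary} and miss $S_2$, by the arguments given for $M_0$. On the part of the graph of $U$ lying in $\Omega$, we have $\Psi=(\Lambda x_1,x_2,\dots,x_n)$. This map has the single nondegenerate zero $x=0$, so the degree is $1$. In particular, $M_{34}$ contains a point of $\Int B$ with $y_1=10\Lambda$.

\smallskip
\emph{Step 5: the contradiction.}
Let $\Omega'=\Int B\cap\{y_1>3\Lambda\}$. By Step~4, $M_{34}$ meets $\Omega'$. By \eqref{eq:boundary} and \eqref{eq:neck}, it does not meet $\partial\Omega'$. Since $M$ is connected, $M_{34}\subset\Omega'$, and properness implies that $M$ is compact. Composing $F$ with the projection to $M$ then gives a homotopy from the identity of $M$ to a map with image in a coordinate cube. This is impossible, because the identity of a closed manifold has mod $2$ degree one.
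\end{proof}

\subsection{Blow-up, genericity and short-time nonexistence}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
The map $U$ in \eqref{eq:ansatz} has the stated local properties. Its graph has a maximal parametric flow with curvature bounded on compact time intervals. Such a flow is proper on these intervals, since its velocity is bounded. By Theorem~\ref{thm:local} the maximal time is at most $34$. The curvature is then unbounded as that time is approached, for otherwise the flow could be continued.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $f\in C^0(M,N)$ and $p\in M$. After an arbitrarily small homotopy supported near $p$, we may assume that $f$ equals a constant $q$ near $p$. Multiply both metrics by $\lambda^2$, and use normal coordinates of the rescaled metrics at $p$ and $q$. For large $\lambda$, the metric hypothesis of Theorem~\ref{thm:local} holds and $f=q$ on the cube $|x|_\infty\leq30\Lambda$.

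Replace $f$ by $U$ on this cube. The resulting map $f_\lambda$ is homotopic to $f$ and tends to $f$ uniformly as $\lambda\to\infty$. It can be taken smooth if the original map is smooth. Theorem~\ref{thm:local} applies to every map in a neighborhood of $f_\lambda$. For the original metrics, none of these maps has a smooth flow on $[0,34\lambda^{-2}]$, and $34\lambda^{-2}<T$ for large $\lambda$. This proves the first two assertions. The last follows by intersecting over $T=1,\frac12,\frac13,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Put
\begin{align*}
u_0(x)=\sum_{j\geq1}2^{-j}\,U\bigl(2^j(x-p_j)\bigr),
\end{align*}
with $p_j=100\Lambda j\,e_1$ for (1) and $p_j=100\Lambda2^{-j}e_1$ for (2). In both cases the cubes $|x-p_j|_\infty\leq30\Lambda2^{-j}$ are disjoint, so $u_0$ belongs to the required class. After rescaling, Theorem~\ref{thm:local} excludes a smooth flow on $[0,34\cdot4^{-j}]$ for every $j$.
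\end{proof}

\section{Preservation of normal flatness for decaying graphs}\label{sec:rigidity}
Let $u$ be the solution of \eqref{eq:mcf} with initial value $u_0$ as in Theorem~\ref{thm:rigidity}.

\subsection{Analyticity and long-time existence}
If $u_0$ takes values in a line or is radial about a point, then by uniqueness the same is true of $u(\cdot,t)$. In the first case \eqref{eq:flat} is obvious. In the second, all matrices in \eqref{eq:flat} are linear combinations of the identity and the radial projection, so they commute. In both cases the normal bundle stays flat.

\begin{lemma}\label{lem:analytic}
The solution $u$ is real analytic on $\R^n\times(0,T_*)$.
\end{lemma}

\begin{proof}
We use Angenent's parameter trick \cite{Angenent90}. Fix $T<T_*$. For $(\lambda,b)$ near $(1,0)\in\R\times\R^n$, the map $v(x,t)=u(x+tb,\lambda t)$ solves
\begin{align*}
v_t-\lambda g^{ij}(Dv)v_{ij}-b\cdot Dv=0,\qquad v(\cdot,0)=u_0.
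\end{align*}
The left side is an analytic function of $\lambda$, $b$ and $v\in C^{2+\alpha,1+\alpha/2}(\R^n\times[0,T])$. Its linearization at $u$ is a uniformly parabolic system with scalar principal part, whose initial value problem is uniquely solvable by Schauder theory. By the analytic implicit function theorem, $v$ depends analytically on $(\lambda,b)$. Evaluating at a point with $t>0$ proves the lemma.
\end{proof}

If alternative (2) fails, then \eqref{eq:flat} holds on a nonempty open set, and hence everywhere. \emph{From now on we assume that the normal bundle is flat on $[0,T_*)$.} It remains to prove that $T_*=\infty$ and that $u_0$ has one of the two forms in (1).

Fix $t_0\geq1$ with $4ct_0>1$, put $s_0=\log(2t_0)$, and define
\begin{align*}
\tu(x,s)=u\bigl(e^{s/2}x,\ e^s-t_0\bigr).
\end{align*}
This map satisfies \eqref{eq:flat} and
\begin{align}\label{eq:rescaled}
\tu_s=g^{ij}\tu_{ij}+\tfrac12x\cdot D\tu,\qquad g_{ij}=\delta_{ij}+e^{-s}\,\tu_i\cdot\tu_j.
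\end{align}

\begin{lemma}\label{lem:decay}
We have $T_*=\infty$, and $|D^j\tu(x,s)|\leq C_je^{-|x|^2/5}$ for all $j\geq0$ and $s\geq s_0$.
\end{lemma}

\begin{proof}
The first part is the argument of \cite{EH89}, carried out for flat flows in \cite{SWX04}. Let $W=\sqrt{\det g}$. When $R^\perp\equiv0$, the evolution equations in \cite[Lemma~2.1]{Wang04} give
\begin{align*}
(\partial_t-\Delta)W&=-|A|^2W-2W^{-1}|\nabla W|^2,\\
(\partial_t-\Delta)|A|^2&\leq-2\bigl|\nabla|A|\bigr|^2+2|A|^4.
\end{align*}
As in \cite[Section~4]{EH89}, the function $Z=(1+2t)|A|^2W^2+W^2$ then satisfies
\begin{align*}
(\partial_t-\Delta)Z\leq-2W^{-1}\langle\nabla W,\nabla Z\rangle.
\end{align*}
The maximum principle gives $|Du|^2+(1+t)|D^2u|^2\leq C$, and so $T_*=\infty$.

Let $\tau=t+t_0$ and $\Gamma=e^{-|x|^2/4\tau}$. Since $(g^{ij})\leq I$,
\begin{align*}
\Gamma_t-g^{ij}\Gamma_{ij}=\Bigl(\frac{|x|^2-g^{ij}x_ix_j}{4\tau^2}+\frac{\tr g^{-1}}{2\tau}\Bigr)\Gamma\geq0.
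\end{align*}
Each component of $u$ solves the scalar equation $\phi_t=g^{ij}\phi_{ij}$, so $|u|\leq C\Gamma$. For $t\geq t_0$ consider the cylinders $B_{\sqrt\tau}(x)\times[t-\tau/4,t]$. After scaling them to unit size, the bounds above and Schauder theory control all derivatives of $g^{ij}$ uniformly. Interior estimates for the scalar equation on these cylinders give the stated bounds.
\end{proof}

\subsection{Asymptotic expansions}
Write $x=r\omega$ with $\omega\in\S^{n-1}$, and set $z=r^2/4$, $\rho=e^z$ and $\nu=n/2$. Norms and inner products are those of $L^2(\rho\,dx)$. On this space the operator
\begin{align*}
\Lcal=\Delta+\tfrac12x\cdot D=\rho^{-1}\operatorname{div}(\rho D\,\cdot)
\end{align*}
is self-adjoint with compact resolvent \cite{EK87}. Its eigenvalues are $-(n+d)/2$ for $d=0,1,2,\dots$, and we denote the eigenspaces by $E_d$. An element of $E_d$ has the form $pe^{-z}$, where
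\begin{align}\label{eq:hermite}
p=P-\Delta P+(\text{terms of degree}\leq d-4)
\end{align}
is determined by its leading part $P$, a homogeneous polynomial of degree $d$. The space $E_d$ is spanned by the functions
\begin{align}\label{eq:basis}
r^lY(\omega)L_{a,\nu+l}(z)e^{-z},\qquad l+2a=d.
\end{align}
Here $Y$ is a spherical harmonic of degree $l$, and $L_{a,b}=(-1)^aa!\,L_a^{(b-1)}$ is a monic Laguerre polynomial. We need the classical identities
\begin{align}\label{eq:laguerre}
\bigl(L_{a,b}e^{-z}\bigr)'=-L_{a,b+1}e^{-z},\qquad
L_{a,b}(z)=(-1)^a\frac{\Gamma(a+b)}{\Gamma(b)}\Bigl(1-\frac abz+O(z^2)\Bigr).
\end{align}

The next lemma is an application of the logarithmic convexity method of Agmon and Nirenberg \cite{AN67}.

\begin{lemma}\label{lem:expansion}
Let $g$ be as in \eqref{eq:rescaled}, and let $J$ be a constant diagonal matrix with nonpositive integer entries. Let $G^j$ be matrices with $|G^j|\leq Ce^{-s}$, whose derivatives are bounded locally in $x$, uniformly in $s$. Suppose that $\phi\not\equiv0$ is a smooth vector-valued solution of
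\begin{align}\label{eq:linear}
\phi_s=g^{ij}\phi_{ij}+\tfrac12x\cdot D\phi+J\phi+G^j\phi_j\qquad(s\geq s_0),
\end{align}
and that $\phi$ and its derivatives are $O(e^{-|x|^2/6})$, locally uniformly in $s$. Then there are $\mu\in\frac12\mathbb Z$ and functions $\phi^{(0)}\neq0$ and $\phi^{(1)}$ such that
\begin{gather*}
(\Lcal+J)\phi^{(i)}=-\bigl(\mu+\tfrac i2\bigr)\phi^{(i)}\qquad(i=0,1),\\
\bigl\|\phi-e^{-\mu s}\phi^{(0)}-e^{-(\mu+1/2)s}\phi^{(1)}\bigr\|=O\bigl(e^{-(\mu+3/4)s}\bigr).
\end{gather*}
Moreover, $e^{\mu s}\phi\to\phi^{(0)}$ in $C^\infty_{\rm loc}$.
\end{lemma}

We call $\phi^{(0)}$ and $\phi^{(1)}$ the \emph{leading term} and the \emph{second term} of $\phi$.

\begin{proof}
By Lemma~\ref{lem:decay},
\begin{align*}
(1+|x|)|g^{-1}-I|+|Dg^{-1}|+|\partial_sg^{-1}|\leq Ce^{-s}.
\end{align*}
Hence \eqref{eq:linear} can be written as $\phi_s=\Lcal_s\phi+\Ecal$, where
\begin{align*}
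\Lcal_s\phi=\rho^{-1}\partial_i(\rho g^{ij}\phi_j)+J\phi,\qquad|\Ecal|\leq Ce^{-s}|D\phi|.
\end{align*}
The quantity $q=-\langle\Lcal_s\phi,\phi\rangle$ is comparable to $\|D\phi\|^2$, and
\begin{align*}
q'=-2\langle\Lcal_s\phi,\phi_s\rangle+O(e^{-s})q.
\end{align*}
While $\phi\neq0$, put $\Ncal=q/\|\phi\|^2$ and $V=\Lcal_s\phi+\Ncal\phi$. Then
\begin{align*}
\Ncal'=\frac{-2\|V\|^2-2\langle V,\Ecal\rangle}{\|\phi\|^2}+O(e^{-s})\Ncal\leq Ce^{-s}\Ncal.
\end{align*}
So $\Ncal$ is bounded, and therefore so is $(\log\|\phi\|)'$. It follows that $\phi$ is nonzero at all later times, that $\|D\phi\|\leq C\|\phi\|$, and that
\begin{align*}
\mu=\sup\{\kappa:\|\phi\|=O(e^{-\kappa s})\}
\end{align*}
is finite.

Using $\|\phi\|=O(e^{-(\mu-1/8)s})$, we see that $\mathcal F=\phi_s-(\Lcal+J)\phi$ satisfies
\begin{align*}
|\langle\mathcal F,\psi\rangle|\leq Ce^{-(\mu+7/8)s}\|D\psi\|
\end{align*}
for all test functions $\psi$. Let $-\lambda$ be an eigenvalue of $\Lcal+J$ with $\lambda<\mu+\frac78$. Integrating the equation for the corresponding component of $\phi$ from $s=\infty$, we find that this component equals $e^{-\lambda s}\phi_\lambda+O(e^{-(\mu+7/8)s})$ for a fixed $\phi_\lambda$.

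Let $\chi$ be the sum of the remaining components. For every $\epsilon>0$,
\begin{align*}
\tfrac12(\|\chi\|^2)'\leq(1-\epsilon)\langle(\Lcal+J)\chi,\chi\rangle+C_\epsilon e^{-2(\mu+7/8)s}.
\end{align*}
Taking $\epsilon$ small gives $\|\chi\|=O(e^{-(\mu+3/4)s})$. By the definition of $\mu$, the smallest $\lambda$ with $\phi_\lambda\neq0$ is $\mu$. All eigenvalues lie in $\frac12\mathbb Z$, so the expansion follows. Interior estimates give the smooth local convergence.
\end{proof}

\subsection{Eigenfunctions with commuting Hessians}
Let $\nabla$ and $\Delta_\S$ denote the gradient and Laplacian of $\S^{n-1}$. With respect to the splitting $\R\omega\oplus\omega^\perp$, the Hessian of a function $\phi$ has radial entry $\phi_{rr}$, mixed block
\begin{align*}
\mathsf b[\phi]=\nabla\partial_r(\phi/r),
\end{align*}
and tangential block $r^{-1}\phi_rI+r^{-2}\nabla^2\phi$. Put
\begin{align*}
\mathsf a[\phi]=(\phi_{rr}-r^{-1}\phi_r)I-r^{-2}\nabla^2\phi.
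\end{align*}
The mixed block of the commutator $[D^2\phi,D^2\psi]$ is then
\begin{align}\label{eq:mixed}
\mathsf a[\psi]\,\mathsf b[\phi]-\mathsf a[\phi]\,\mathsf b[\psi].
\end{align}

\begin{lemma}\label{lem:commute}
Let $\phi\in E_d$ and $\psi\in E_e$ be linearly independent. If $[D^2\phi,D^2\psi]\equiv0$, then $\phi$ and $\psi$ are radial.
\end{lemma}

\begin{proof}
Let $r^dP(\omega)$ and $r^eQ(\omega)$ be the leading parts in \eqref{eq:hermite}, and put $\hat P=\Delta_\S P+d(d+n-2)P$. As $r\to\infty$,
\begin{align*}
\mathsf a[\phi]&=\tfrac14e^{-z}r^{d+2}\Bigl[\bigl(P-r^{-2}(\hat P+4dP)\bigr)I+O(r^{-4})\Bigr],\\
\mathsf b[\phi]&=-\tfrac12e^{-z}r^d\Bigl[\nabla P-r^{-2}\nabla\bigl(\hat P+2(d-1)P\bigr)+O(r^{-4})\Bigr].
\end{align*}
The same formulas hold for $\psi$. On the open set where $PQ\neq0$, divide \eqref{eq:mixed} by the scalar parts of $\mathsf a[\phi]$ and $\mathsf a[\psi]$. Its vanishing says that
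\begin{align*}
\frac{\nabla P}{P}+\frac1{r^2}\Bigl((2d+2)\frac{\nabla P}{P}-\nabla\frac{\Delta_\S P}{P}\Bigr)
\end{align*}
agrees, up to $O(r^{-4})$, with the same expression for $(Q,e)$.

The first terms show that $Q/P$ is locally constant. By analyticity, $Q$ is a constant multiple of $P$ on the connected manifold $\S^{n-1}$. Linear independence then gives $d\neq e$. The second terms give $(d-e)\nabla P=0$. Hence $P$ and $Q$ are constant, and $\phi$ and $\psi$ are radial.
\end{proof}

We also need a linearized version at a pair of radial eigenfunctions.

\begin{lemma}\label{lem:linearized}
Let $v_\alpha\in E_{2j_\alpha}$, $\alpha=1,2$, be nonzero radial functions with $j_1\neq j_2$, and let $m\geq1$. Let $\psi_\alpha\in E_{2j_\alpha+m}$ have zero mean on every sphere about the origin, and suppose that they are not both zero. If
\begin{align*}
[D^2\psi_1,D^2v_2]+[D^2v_1,D^2\psi_2]\equiv0,
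\end{align*}
then $m=1$, and both $\psi_\alpha$ have a nonzero component along the spherical harmonics of degree one.
\end{lemma}

\begin{proof}
Multiplying each pair $(v_\alpha,\psi_\alpha)$ by a constant, we may assume that $v_\alpha=L_{j_\alpha,\nu}e^{-z}$. By \eqref{eq:laguerre},
\begin{align*}
\mathsf a[v_\alpha]=zL_{j_\alpha,\nu+2}\,e^{-z}I.
\end{align*}
By \eqref{eq:mixed}, the function $\partial_r(\psi_\alpha/r)/L_{j_\alpha,\nu+2}$ has the same spherical gradient for $\alpha=1$ and $\alpha=2$.

Expand $\psi_1$ and $\psi_2$ in an orthonormal basis of spherical harmonics. Choose an element $Y$ that occurs in one of them, and let $l\geq1$ be its degree. Then $l\equiv m\pmod2$. By \eqref{eq:basis}, the coefficient of $Y$ in $\psi_\alpha$ is
\begin{align*}
\gamma_\alpha r^lL_{a_\alpha,\nu+l}\,e^{-z},\qquad a_\alpha=j_\alpha+\frac{m-l}2,
\end{align*}
where $\gamma_\alpha=0$ if $a_\alpha<0$. Using \eqref{eq:laguerre} again, we obtain $\gamma_1\Theta_{j_1}=\gamma_2\Theta_{j_2}$, where
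\begin{align*}
\Theta_j(z)=\frac{2zL_{a,\nu+l+1}(z)-(l-1)L_{a,\nu+l}(z)}{L_{j,\nu+2}(z)},\qquad a=j+\frac{m-l}2.
\end{align*}
As $z\to\infty$ we have $\Theta_j\sim2z^{1+(m-l)/2}$. Hence $\gamma_1=\gamma_2\neq0$ and $\Theta_{j_1}=\Theta_{j_2}$.

Suppose that $l\geq2$. Then
\begin{align*}
|\Theta_j(0)|=(l-1)\,\frac{\Gamma(\nu+2)}{\Gamma(\nu+l)}\cdot\frac{\Gamma\bigl(j+\nu+\frac{m+l}2\bigr)}{\Gamma(j+\nu+2)}.
\end{align*}
Here $(m+l)/2$ is an integer which is at least $2$. The right side is strictly increasing in $j$ unless $m+l=4$. So $l\in\{2,3\}$. Next,
\begin{align*}
\frac{\Theta_j'(0)}{\Theta_j(0)}=\frac j{\nu+2}-\frac a{\nu+l}-\frac{2(a+\nu+l)}{(l-1)(\nu+l)}.
\end{align*}
This is an affine function of $j$. Its slope is $-2/(\nu+2)$ for $l=2$, and $1/(\nu+2)-2/(\nu+3)$ for $l=3$. Both slopes are negative, which contradicts $\Theta_{j_1}=\Theta_{j_2}$.

Therefore $l=1$. In this case
\begin{align*}
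|\Theta_j'(0)|=\frac{2\,\Gamma\bigl(j+\nu+2+\frac{m-1}2\bigr)}{\Gamma(j+\nu+2)},
\end{align*}
which is strictly increasing in $j$ unless $m=1$.
\end{proof}

\subsection{Rotational symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By Lemma~\ref{lem:analytic}, a linear combination of the components of $u$ that vanishes for $s\geq s_0$ vanishes identically. Discarding such directions, we may assume that $e\cdot\tu\not\equiv0$ for every nonzero $e\in\R^k$. If now $k\leq1$, then $u_0$ takes values in a line. So let $k\geq2$.

\smallskip
\emph{Step 1: the leading terms are radial.}
Each function $e\cdot\tu$ solves \eqref{eq:linear} with $J=0$ and $G^j=0$. Choose an orthonormal basis of $\R^k$ adapted to the flag of subspaces
\begin{align*}
\{e\in\R^k:\|e\cdot\tu\|=O(e^{-\mu s})\},\qquad\mu\in\tfrac12\mathbb Z.
\end{align*}
In this basis the leading terms $v_\alpha$ of the components $\tu^\alpha$ are linearly independent. Passing to the limit in \eqref{eq:flat} gives $[D^2v_\alpha,D^2v_\beta]=0$. By Lemma~\ref{lem:commute}, every $v_\alpha$ is radial.

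The radial functions in $E_d$ form a line if $d$ is even, and vanish if $d$ is odd. So we may order the components such that $v_\alpha\in E_{2j_\alpha}$ with $j_1<\dots<j_k$. The interior estimates used in Lemma~\ref{lem:decay} turn the $L^2$ decay into
\begin{align}\label{eq:sup}
\sup_x|D^i\tu^\alpha|\leq C_ie^{-(\nu+j_\alpha)s}\qquad(i\geq0).
\end{align}

\smallskip
\emph{Step 2: choice of the center.}
Let $\hat v\in E_{2j_1+1}$ be the second term of $\tu^1$. Replacing $u$ by $u(\cdot+x_0,\cdot)$ replaces $\tu$ by $\tu(x+e^{-s/2}x_0,s)$. This leaves the leading terms unchanged and adds $x_0\cdot Dv_1$ to $\hat v$. By \eqref{eq:basis} and \eqref{eq:laguerre}, the functions $x_0\cdot Dv_1$ exhaust the part of $E_{2j_1+1}$ with $l=1$. We may therefore assume that $\hat v$ has no component along the spherical harmonics of degree one.

\smallskip
\emph{Step 3: invariance under rotations.}
Let $K$ be a rotation vector field about the origin, and suppose that $K\tu\not\equiv0$. Define
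\begin{align*}
\phi^\alpha=e^{(j_\alpha-j_k)s}K\tu^\alpha.
\end{align*}
Since \eqref{eq:rescaled} is invariant under rotations, $K\tu$ solves its linearization. Hence $\phi$ solves \eqref{eq:linear} with $J=\operatorname{diag}(j_\alpha-j_k)$ and
\begin{align*}
(G^p)_{\alpha\beta}=-2e^{-s}\,e^{(j_\alpha-j_\beta)s}\,g^{il}g^{jp}\,\tu^\beta_l\,\tu^\alpha_{ij}.
\end{align*}
By \eqref{eq:sup}, these coefficients satisfy the hypotheses of Lemma~\ref{lem:expansion}. We obtain an integer $m$ and functions $\psi_\alpha\in E_{2j_\alpha+m}$, not all zero, such that
\begin{align}\label{eq:Ku}
e^{(\nu+j_\alpha+m/2)s}\,K\tu^\alpha\to\psi_\alpha\qquad\text{in }C^\infty_{\rm loc}.
\end{align}
Each $\psi_\alpha$ has zero spherical means, because $K\tu^\alpha$ does. Since $v_\alpha$ is radial, $e^{(\nu+j_\alpha)s}K\tu^\alpha\to0$ locally, and so $m\geq1$.

Identity \eqref{eq:flat} holds for $\tu$ composed with any rotation. Differentiate it along the rotations generated by $K$, multiply by $e^{(n+j_\alpha+j_\beta+m/2)s}$, and let $s\to\infty$. By \eqref{eq:sup} and \eqref{eq:Ku}, the variation of $g^{-1}$ is locally $O(e^{-(1+m/2)s})$, so it does not contribute. The limit is
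\begin{align*}
[D^2\psi_\alpha,D^2v_\beta]+[D^2v_\alpha,D^2\psi_\beta]=0.
\end{align*}
Choose $\beta\neq1$ with $(\psi_1,\psi_\beta)\neq(0,0)$. By Lemma~\ref{lem:linearized}, $m=1$ and $\psi_1$ has a nonzero component of degree one.

On the other hand, applying $K$ to the two-term expansion of $\tu^1$, in the sense of distributions, gives $\psi_1=K\hat v$. The operator $K$ preserves the degree of spherical harmonics, so this contradicts Step~2.

Thus $K\tu\equiv0$ for every $K$. By Lemma~\ref{lem:analytic} and continuity at $t=0$, we get $Ku_0\equiv0$. Hence $u_0$ is radial about the chosen center. Together with Lemma~\ref{lem:decay}, this completes the proof.
\end{proof}

\end{document}
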